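\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\oX}{\overline X}
\newcommand{\NN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp total variation rates of the symmetrized Euler scheme for one dimensional SDEs with diffusion coefficient $|x|^\alpha$, $\alpha\in[\frac12,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weak error of the symmetrized Euler scheme with step $h$ for $dX_t=b(X_t)dt+\sigma|X_t|^\alpha dW_t$, $X_0>0$. The drift is only Lipschitz, with $b(0)>0$, and the test function is only measurable, with polynomial growth. For $\alpha=1/2$ the error is $O(h^{\min(1,\nu)})$ for every value of the Feller index $\nu=2b(0)/\sigma^2$, with no logarithmic loss at $\nu=1$. For $1/2<\alpha<1$ it is $O(h)$. These rates are optimal. When $\nu<1$ we also identify the leading term of the error, which comes from a boundary layer at the origin.
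\end{abstract}

\section{Introduction}

Let $W$ be a standard Brownian motion and let $(X_t,t\ge0)$ solve
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(X_s)\,ds+\sigma\int_0^t|X_s|^\alpha\,dW_s,\qquad x_0>0,\ \sigma>0 .
\end{equation}
We make two hypotheses throughout the paper.
\begin{description}
\item[(H0)] $1/2\le\alpha<1$.
\item[(H1)] {\it $b$ is Lipschitz with constant $K$, and $b(0)>0$.}
\end{description}
Equation \eqref{sde} then has a unique strong solution, which is nonnegative \cite{KS}. With an affine drift it is a standard model for interest rates and stochastic variances, and $\alpha=1/2$ gives the Cox--Ingersoll--Ross (CIR) process. For $\alpha=1/2$ the behavior near the origin is governed by the Feller index
\[
\nu=2b(0)/\sigma^2 ,
\]
and the origin is attainable exactly when $\nu<1$.

The symmetrized Euler scheme stays nonnegative by taking an absolute value after each step. Bossy and Diop \cite{BD} proved that it has weak order one for a $C^4$ drift and a $C^4$ test function with bounded derivatives, provided that $\alpha>1/2$, or that $\alpha=1/2$ and $\nu>2$. The best later result known to us is due to Mickel and Neuenkirch \cite{MN}. They treat the log-Heston model, whose variance is a CIR process, and $C^6$ test functions. They obtain order one for $\nu>1$, and every order below $\nu$ for $\nu\le1$. Their simulations suggest the order $\min(1,\nu)$ also for call, put and digital payoffs, which their theorem does not cover. For measurable payoffs they report a result for an implicit Milstein scheme that needs $\nu>9/2$. For other schemes and regular test functions, see Alfonsi \cite{A} and Pavlis and \c Cetin \cite{PC}.

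For nondegenerate equations with smooth coefficients, order one for measurable test functions is due to Bally and Talay \cite{BT}. For additive noise and a class of drifts containing the bounded Lipschitz ones, Bencheikh and Jourdain \cite{BJ} obtain order one in total variation up to a logarithm.

We determine the exact rate for \eqref{sde} under (H0) and (H1) alone. For measurable test functions, the order is $\min(1,\nu)$ when $\alpha=1/2$ (Theorem \ref{th1}) and one when $\alpha>1/2$ (Theorem \ref{th3}). For $\nu<1$, Theorem \ref{th2} gives the leading term, and shows that the order $\nu$ cannot be improved for any drift, even with a smooth test function. We do not treat the price component of the Heston model, and we do not compute the leading constant when the order is one. The results are stated in Section \ref{s2} and proved in Sections \ref{s3} and \ref{s4}.

As in Talay and Tubaro \cite{TT}, we write the error as a sum of one-step errors for the solution of the Kolmogorov PDE. A direct estimate of this sum gives a crude rate. In the spirit of \cite{BJ}, we use it to replace the law of the scheme by that of the diffusion. We then sum by parts in time. This replaces the solution of the PDE by its time integral, which solves an ordinary differential equation with a bounded right-hand side. It is this step that removes the logarithms and the smoothness assumptions.

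The two cases differ at the origin. When $\alpha>1/2$ the scheme almost never approaches it. When $\alpha=1/2$ it puts a mass of order $h^\nu$ in a layer of width $h$. We bound this mass with the Laplace transform recursion of \cite[Lemma 3.6]{BD}, also used in \cite{CR,MN}, which we solve without loss in the exponent. The layer produces a correction comparable to the overshoot correction for stopped diffusions \cite{GM}.

\section{The symmetrized Euler scheme for \eqref{sde}}\label{s2}

Fix $T>0$ and $N\ge1$, and set $h=T/N$ and $t_k=kh$. The scheme is
\[
\oX_0=x_0,\qquad \oX_{t_{k+1}}=\big|\oX_{t_k}+b(\oX_{t_k})h+\sigma\oX_{t_k}^\alpha(W_{t_{k+1}}-W_{t_k})\big| .
\]
A superscript $x$ indicates the starting point $x\ge0$. The letters $C,c,M$ denote positive constants that may change from line to line and never depend on $h$.

\begin{lemma}[{\cite[Lemmas 2.1 and 4.1]{BD}}]\label{mom}
For $q\ge0$, $t\le2T$ and $k\le N$, we have $\E(1+X_t^x)^q+\E(1+\oX^x_{t_k})^q\le C(1+x)^q$. If $\alpha>1/2$ and $x>0$, then also $\E(X_t^x)^{-q}\le C(1+x^{-q})$.
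\end{lemma}

\subsection{Main results}
\subsubsection{Convergence rate when $\alpha=1/2$}

\begin{theorem}\label{th1}
Let $\alpha=1/2$ and $q\ge0$, and assume {\rm(H1)}. There is a constant $C$, depending on $b,\sigma,x_0,T,q$, such that for every $N\ge1$ and every Borel function $f$ with $|f(x)|\le(1+x)^q$,
\[
|\E f(\oX_T)-\E f(X_T)|\le C\,h^{\min(1,\nu)} .
\]
\end{theorem}

For $q=0$ this is a bound in total variation. Let $G$ be a standard normal variable and $z^\pm=\max(\pm z,0)$. Near the origin, at the scale $\sigma^2h/2$, the scheme is described by the Markov kernel
\[
\Pi g(y)=\E\,g\big(|y+\nu+\sqrt{2y}\,G|\big),\qquad y\ge0 .
\]
We show in Lemma \ref{dens} that $X_t$ has a density $p_t$, and that $\varrho(t)=\lim_{y\downarrow0}y^{1-\nu}p_t(y)$ is positive and bounded on $(0,T]$.

\begin{theorem}\label{th2}
Let $\alpha=1/2$ and $\nu<1$, and assume {\rm(H1)}. The kernel $\Pi$ has a unique invariant measure $\pi$ such that $\pi(dy)-y^{\nu-1}dy$ has finite total variation, and
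\[
\kappa(\nu)=2\int\E\big(y+\nu+\sqrt{2y}\,G\big)^-\,\pi(dy)\in(0,\infty).
\]
For every Borel function $f$ such that $|f(x)-f(0)|\le Cx(1+x)^q$ for some $C$ and $q$,
\[
\lim_{N\to\infty}\frac{\E f(\oX_T)-\E f(X_T)}{h^\nu}=\frac{\kappa(\nu)}{\nu}\Big(\frac{\sigma^2}2\Big)^{\nu}\int_0^T\varrho(T-s)\,\frac d{ds}\E f(X^0_s)\,ds .
\]
The limit is strictly positive for $f(x)=1-e^{-x}$.
\end{theorem}

Calls, puts and digital payoffs with a positive strike satisfy the condition on $f$.

\subsubsection{Convergence rate when $1/2<\alpha<1$}

\begin{theorem}\label{th3}
Let $1/2<\alpha<1$ and $q\ge0$, and assume {\rm(H1)}. There is a constant $C$, depending on $\alpha,b,\sigma,x_0,T,q$, such that for every $N\ge1$ and every Borel function $f$ with $|f(x)|\le(1+x)^q$,
\[
|\E f(\oX_T)-\E f(X_T)|\le C\,h .
\]
\end{theorem}

\begin{remark}
Order one cannot be improved, whatever $\alpha$ and $\nu$. Take $b(x)=b(0)-\beta x$ with $\beta>0$ and $x_0<b(0)/\beta$. Since $\E\oX_{t_{k+1}}\ge(1-\beta h)\E\oX_{t_k}+b(0)h$, for $\beta h<1$ we get
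\[
\E\oX_T-\E X_T\ge\big(b(0)/\beta-x_0\big)\big(e^{-\beta T}-(1-\beta h)^N\big)\ge ch .
\]
When the theorems give order one, the Cauchy--Schwarz inequality and the case $q=2$ show that the total variation distance is also at least $ch$. The condition $x_0>0$ cannot be dropped from Theorem \ref{th1}; see Remark \ref{zero}.
\end{remark}

\subsection{Notation and tools common to both cases}

Multiplying $X$ and $\oX$ by a constant, we assume that $\sigma^2=2$. Then $b(0)=\nu$ if $\alpha=1/2$. By Lemma \ref{mom} we may take $h$ as small as we like, and we assume $Kh\le1/8$ and $h\le1/e$. Set
\[
a(x)=x^{2\alpha},\qquad Lg=ag''+bg',\qquad m(x)=\frac1{a(x)}\exp\int_1^x\frac ba ,
\]
so that $(am)'=bm$ and $Lg=(amg')'/m$. Primes denote space derivatives. Let $P_t$ be the semigroup of $X$, and let
\[
Z_r=Z_r^x=x+b(x)r+\sqrt{2a(x)}\,W_r\quad(0\le r\le h),\qquad Qg(x)=\E g(|Z_h^x|).
\]
We write $p_t$ for the law of $X_t$, $\mu_k$ for the law of $\oX_{t_k}$, and $e_k=\mu_k-p_{t_k}$. For a signed measure, $\|\mu\|_q=\int(1+x)^q\,d|\mu|$. This is the supremum of $\mu(f)$ over $f\in C_c=C_c([0,\infty))$ with $|f|\le(1+x)^q$.

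The letter $w$ denotes a \emph{generic weight}, whose constants may change from line to line:
\[
w(x)=C(1+x)^M\ \text{ if }\alpha=\tfrac12,\qquad w(x)=C(x+1/x)^M\ \text{ if }\alpha>\tfrac12 .
\]
Thus Lemma \ref{mom} gives $P_tw\le w$. We fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set $\chi_\eps=\chi(\cdot/\eps)$. With $B=\{|Z_r-x|>x/2\}$, we have
\begin{equation}\label{gauss}
\E|Z_r-x|^i\le w\,(h(x+h))^{i/2},\qquad \Pp(B)\le2\exp\Big(-\frac{x^{2-2\alpha}}{64h}\Big)\ \text{ if }|b(x)|h\le\frac x4 .
\end{equation}

The next two results are proved in Appendix \ref{appA}.

\begin{proposition}\label{loc}
Let $f\in C_c$ and $u(t,x)=P_tf(x)$. Then $u$ is smooth in $t>0$, and each $g=\partial_t^ju(t,\cdot)$ is $C^2$ on $(0,\infty)$, with $Lg=\partial_t^{j+1}u$. If $\alpha=1/2$, then $g$ is $C^1$ on $[0,\infty)$ and
\begin{equation}\label{flux}
g'(x)=\frac1{a(x)m(x)}\int_0^xLg\;m\,dy ;\qquad\text{in particular }\ \partial_tu(t,0)=\nu u'(t,0).
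\end{equation}
For $0<t\le T$, $j\ge0$ and $\gamma\in\R$,
\[
|\partial_t^j(u-\gamma)|(t,x)+\sqrt{t(t+x)}\,|\partial_t^ju'|(t,x)\le w(x)\,t^{-j}\sup|u(s,y)-\gamma| .
\]
The supremum is over $t/2\le s\le2t$ and $y\ge0$ with $|y-x|\le\min(x/2,\sqrt t)+4t\ind_{\{\alpha=1/2\}}$.
\end{proposition}

\begin{lemma}\label{fwd}
For every weight $w$, the map $t\mapsto p_t$ is smooth on $(0,T]$ for the norm $\int w\,d|\cdot|$, and $\psi_j=\partial_t^jp_t$ satisfies $\int w\,d|\psi_j|\le Ct^{-j}$. If $\alpha=1/2$, this also holds for $x_0=0$. On $(0,\infty)$, $\psi_j$ has a density in $W^{2,\infty}_{\rm loc}$. With $F_j(y)=\psi_j([0,y])$,
\begin{equation}\label{ode}
(a\psi_j)'=b\psi_j+F_{j+1},\qquad |a\psi_j|(y)\le\int_y^{2y}\Big(\frac{a|\psi_j|}y+|b\psi_j|+|F_{j+1}|\Big).
\end{equation}
Moreover $\int w\,|(ap_t)'|\le Ct^{-1/2}$.
\end{lemma}

The next two lemmas concern a single step of the scheme. They are proved in Appendix \ref{appB}.

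\begin{lemma}\label{last}
Let $f\in C_c$, and suppose that $u=P_sf$ satisfies $|u|\le w$ and $|u'|\le w\,(sx)^{-1/2}$ for $s\le h$. At every $x\ge h$ such that $\E f(|Z_h^x|)^2\le w(x)$, we have $|Qf-P_hf|\le w\sqrt{h/x}$.
\end{lemma}

\begin{lemma}\label{avg}
Let $\phi\in W^{2,\infty}_{\rm loc}(0,\infty)$ vanish on $(0,h]$, with $\phi,\phi',\phi''$ rapidly decreasing at infinity. Set
\[
\Phi=|\phi|+|\phi'|+x|\phi''|+h^{1/2}x^{-3/2}|\phi| .
\]
The conditions on the function $\NN\ge0$ below are required for $r\le h$ and $x$ in the support of $\phi$.
\begin{description}
\item[(i)] If $f\in C_c$ and $\E f(|Z_r|)^2\le\NN^2$, then $|\int\phi\,(Qf-f)|\le h\int w\NN\Phi$.
\item[(ii)] For $r\le h$, $|\int\phi\,(\E b(Z_r^+)-b)|\le h\int w\,(|\phi|+|(a\phi)'|)$.
\item[(iii)] Let $V\in W^{2,\infty}_{\rm loc}(\R)\cap C^2(0,\infty)$, with $V''$ of polynomial growth. If $\E V'(Z_r)^2+x^2\E V''(Z_r)^2\le\NN^2$, then
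\[
\Big|\int\phi\,\big(\E V(Z_h)-V-hLV\big)\Big|\le h^2\int w\NN\Phi .
\]
\end{description}
\end{lemma}

\section{The case of processes with $\alpha=1/2$}\label{s3}

In this section $a(x)=x$ and $\bar\nu=\min(1,\nu)$.

\subsection{Preliminary results}
\subsubsection{On the exact process}

\begin{lemma}\label{ballX}
For $x\ge0$, $y>0$ and $t\le T$, we have $\Pp(X_t^x\le y)\le C\big(\frac y{y+t}\big)^\nu e^{-cx/(y+t)}$. In particular $p_t([0,y])\le Cy^\nu$.
\end{lemma}

\begin{proof}
Let $\dot\lambda=-K\lambda-\lambda^2$ with $\lambda(0)=1/y$. Then $y+t\le1/\lambda(t)\le e^{Kt}(y+t)$ and $\int_0^t\lambda=-\log(y\lambda(t))-Kt$. Since $b(x)\ge\nu-Kx$, It\^o's formula shows that $\exp(-\lambda(t-s)X^x_s-\nu\int_0^{t-s}\lambda)$ is a supermartingale in $s$. Hence
\begin{equation}\label{lapX}
\E e^{-X^x_t/y}\le e^{\nu Kt}(y\lambda(t))^\nu e^{-\lambda(t)x},
\end{equation}
which gives the first bound. The second follows because $z^{-\nu}e^{-cx_0/z}$ is bounded.
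\end{proof}

\begin{lemma}\label{dens}
Let $0<t\le T$ and $\psi\in\{p_t,\partial_tp_t\}$. Then $\psi$ has no atom at $0$, and for every $q$,
\begin{equation}\label{psi}
|\psi|\le\frac{Ct^{-M}y^{\nu-1}}{(1+y)^q},\qquad|\psi'|+y|\psi''|\le\frac{Ct^{-M}y^{\nu-1}}{(1+y)^q}\Big(1+\frac{|\nu-1|}y\Big).
\end{equation}
For $\phi=\chi_h\psi$, the function $\Phi$ of Lemma \ref{avg} satisfies
\begin{equation}\label{Phi}
\int w\Phi\le Ct^{-M}h^{\bar\nu-1},\qquad\int xw\Phi\le Ct^{-M}.
\end{equation}
Finally, $|y^{1-\nu}p_t(y)-\varrho(t)|\le Ct^{-M}y$ for a continuous, bounded, positive function $\varrho$ on $(0,T]$.
\end{lemma}

\begin{proof}
We have $\psi_j=(\partial^jp)_{t/2}P_{t/2}$. Lemmas \ref{fwd} and \ref{ballX} therefore give $|\psi_j|([0,y])\le Ct^{-j-\nu}y^\nu$. Also $F_{j+1}(y)=-\psi_{j+1}((y,\infty))$. Thus $|\psi_j|([y,2y])$ and $|F_{j+1}(y)|$ are at most $Ct^{-M}y^\nu(1+y)^{-q}$ for every $q$. The inequality in \eqref{ode} now gives the first bound of \eqref{psi}, for every $j$. The equation in \eqref{ode} gives
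\[
y\psi_j'=(\nu-1)\psi_j+(b-\nu)\psi_j+F_{j+1},\qquad y\psi_j''=(b-2)\psi_j'+b'\psi_j+\psi_{j+1}.
\]
Since $|b-\nu|\le Ky$, the second bound follows, and so does $|(y^{1-\nu}p_t)'|\le Ct^{-M}$.

We obtain \eqref{Phi} by integrating \eqref{psi} over $[h,\infty)$. The derivatives of $\chi_h$ contribute $Ct^{-M}h^{\nu-1}$ to the first integral and $Ct^{-M}h^\nu$ to the second. No logarithm appears at $\nu=1$, because of the factor $|\nu-1|$.

The limit $\varrho$ is continuous by \eqref{psi} for $\partial_tp_t$, and bounded by Lemma \ref{ballX}. Replacing $K$ by $-K$ in the equation for $\lambda$ reverses \eqref{lapX}, and then $te^{-Kt}\le1/\lambda(t)\le y+t$. Hence $\Gamma(\nu)\varrho(t)=\lim_{y\downarrow0}y^{-\nu}\E e^{-X_t/y}>0$.
\end{proof}

\subsubsection{On the associated Kolmogorov PDE}

\begin{proposition}\label{pde}
Let $f\in C_c$ with $|f|\le(1+x)^q$, and let $u(s,x)=P_sf(x)$. For $0<s\le T$ and $i\ge0$,
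\begin{equation}\label{du}
|\partial_s^iu|\le\frac w{s^i},\quad|\partial_s^iu'|\le\frac w{s^i\sqrt{s(s+x)}},\quad|u''|\le\frac w{s(s+x)},\quad x|u'''|\le\frac w{s\sqrt{s(s+x)}},
\end{equation}
where $u''$ is locally Lipschitz on $(0,\infty)$. For $1\le j\le N$, the function $V_j=h\sum_{i=1}^ju(t_i,\cdot)$ satisfies
\begin{equation}\label{dV}
|V_j|+|LV_j|+|V_j'|+(x+h)|V_j''|\le w .
\end{equation}
If $|f|\le x(1+x)^q$, the bounds in \eqref{du} may be multiplied by $s+x$, and $|V_j''|\le w\log(1/h)$.
\end{proposition}

\begin{proof}
The first two bounds follow from Proposition \ref{loc}, since $|u|\le w$. Choose $x_*>0$ with $b\ge\nu/2$ on $[0,x_*]$. For $x\ge\min(s,x_*)$, the bound on $u''$ follows from $xu''=\partial_su-bu'$. For smaller $x$, \eqref{flux} and $(am)'=bm$ show that $u'(s,x)$ is an average of $\partial_su/b$ over $[0,x]$. This function has Lipschitz constant at most $Cs^{-2}$ there, so $x|u''|=b\,|\partial_su/b-u'|\le Cxs^{-2}$. The last bound follows from $xu'''=\partial_su'-(1+b)u''-b'u'$.

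For $i\ge2$, $hLu(t_i,\cdot)$ differs from $u(t_i,\cdot)-u(t_{i-1},\cdot)$ by at most $w\,(i-1)^{-2}$. Hence $|LV_j|\le w$. For $x\le1$, \eqref{flux} then bounds $V_j'$. For $x\ge1$, we have $|V_j'|\le wh\sum_it_i^{-1/2}\le w$. Finally $x|V_j''|=|LV_j-bV_j'|\le w$, and $h|V_j''|\le w\sum_ii^{-2}$.

If $|f|\le x(1+x)^q$, then $|u|\le w\,(s+x)$, because $\E(X_s^x)^2\le C(s+x)^2$. Proposition \ref{loc} carries this factor to the first two bounds, and the argument above carries it to the other two. In particular $|u''|\le w/s$, which gives the bound on $V_j''$.
\end{proof}

\subsubsection{On the approximation process}

For $\lambda\ge0$ and $r\le h$,
\begin{equation}\label{lapZ}
\E e^{-\lambda|Z_r|}\le\E e^{-\lambda Z_r}\le\exp\big(-\nu\lambda r-\lambda(1-Kr-\lambda r)x\big).
\end{equation}
Taking $\lambda=1/(4h)$, and using \eqref{gauss}, we get for $i\ge1$
\begin{equation}\label{tail}
\E(Z_r^-)^i\le Ch^ie^{-x/(8h)},\qquad\E\big[|Z_r-x|^iw(|Z_r|)\ind_B\big]\le w\,h^ie^{-cx/h}.
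\end{equation}

\begin{lemma}\label{ball}
For $x\ge0$, $y\ge h$ and $k\le N$, we have $\Pp(\oX^x_{t_k}\le y)\le C\big(\frac y{y+t_k}\big)^\nu e^{-cx/(y+t_k)}$. In particular $\mu_k([0,y])\le Cy^\nu$.
\end{lemma}

\begin{proof}
Let $\lambda_0=1/(4y)$, $\theta_j=(K+\lambda_j)h$ and $\lambda_{j+1}=\lambda_j(1-\theta_j)$, so that $0<\theta_j\le1/2$. Iterating \eqref{lapZ},
\[
\E\exp(-\lambda_0\oX^x_{t_k})\le\exp\Big(-\nu h\sum_{j<k}\lambda_j-\lambda_kx\Big).
\]
From $1+\theta_j\le(1-\theta_j)^{-1}\le1+2\theta_j$ we obtain $4y+t_j\le1/\lambda_j\le e^{2KT}(4y+2t_j)$. In particular $h\lambda_j\le1/(j+4)$, so $\sum_j\theta_j^2\le C$. Therefore
\[
\log(\lambda_0/\lambda_k)\le\sum_{j<k}(\theta_j+\theta_j^2)\le h\sum_{j<k}\lambda_j+C .
\]
The Laplace transform is thus at most $C(\lambda_k/\lambda_0)^\nu e^{-\lambda_kx}$, and the lemma follows.
\end{proof}

Let $R(x)=2\E(Z_h^x)^-$ be the mean displacement caused by the symmetrization, and $R_k=\mu_k(R)$. By \eqref{tail} and Lemma \ref{ball},
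\begin{equation}\label{Rk}
R(x)\le Che^{-x/(8h)},\qquad\mu_k(e^{-x/(8h)})\le Ch^\nu,\qquad R_k\le Ch^{1+\nu}.
\end{equation}
A tilde denotes the affine extension to negative arguments: $\tilde g(y)=g(0)+yg'(0)$ for $y<0$. For $f$ and $u$ as in Proposition \ref{pde}, set $u_j=u(t_j,\cdot)$ and
\[
d_0=Qf-P_hf,\qquad d_j=\E\tilde u_j(Z_h)-u_{j+1}\quad(1\le j<N).
\]

\begin{lemma}\label{dj}
For $0\le j<N$,
\begin{equation}\label{d1}
|d_j|\le w\big[(j+1)^{-3/2}(j+1+x/h)^{-1/2}+h(j+1)^{-1/2}\big].
\end{equation}
For $j\ge1$,
\begin{align}
d_j&=\int_0^hu'(t_{j+1}-r,x)\big(b(x)-\E b(Z_r^+)\big)dr+O(wj^{-2}),\label{d2}\\
Qu_j-u_{j+1}&=d_j+R\,u_j'(0)+O(j^{-2}e^{-x/(8h)}).\label{d3}
\end{align}
If $|f|\le x(1+x)^q$, then $|d_0|\le wh^{1/3}$ and $|d_j|\le w(h^{1/2}j^{-3/2}+hj^{-1/2})$ for $j\ge1$, and $j^{-2}$ may be replaced by $h/j$ in \eqref{d3}.
\end{lemma}

\begin{proof}
For $j=0$, \eqref{d1} is trivial if $x\le h$, and is Lemma \ref{last} otherwise. Let $j\ge1$. By continuity we may assume $x>0$. Put $s=t_{j+1}-r\in[t_j,2t_j]$. It\^o's formula, the PDE and \eqref{flux} give
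\[
d_j=\int_0^h\E\Big[(x-Z_r)\tilde u''(s,Z_r)+Z_r^-\,\partial_su'(s,0)+\big(b(x)-b(Z_r^+)\big)\tilde u'(s,Z_r)\Big]dr .
\]
Let $\Lambda=s^{-3/2}(s+x)^{-1/2}$, and note that $s^{-2}e^{-cx/h}\le C\Lambda$. The first term has expectation
\[
-rb(x)u''(s,x)+\E\big[(x-Z_r)(\tilde u''(s,Z_r)-u''(s,x))\big].
\]
On $B^c$ the bracket is at most $w\Lambda|Z_r-x|^2/x$ in absolute value. Moreover $\E[|Z_r-x|^2\ind_{B^c}]\le whx$, by \eqref{gauss} if $x\ge h$ and trivially if $x<h$. On $B$ we use $|\tilde u''|\le ws^{-2}$ and \eqref{tail}. So the first term is $O(wh\Lambda)$. The second is also $O(wh\Lambda)$, by \eqref{tail}.

The third term contributes at most $w\sqrt{h(x+h)}/\sqrt{s(s+x)}$ on $B^c$ and $wh/s$ on $B$. Both are $O(w\sqrt{h/s})$, which proves \eqref{d1}. Replacing $\tilde u'(s,Z_r)$ by $u'(s,x)$ changes this term by $O(whs^{-2})$, which proves \eqref{d2}. Next,
\[
Qu_j-\E\tilde u_j(Z_h)=\E\big[u_j(Z_h^-)-u_j(0)+Z_h^-u_j'(0)\big],
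\]
so \eqref{d3} follows from Taylor's formula, $|u_j''|\le wt_j^{-2}$ and \eqref{tail}.

If $|f|\le x(1+x)^q$, the improved form of \eqref{du} lets us replace $\Lambda$ by $s^{-3/2}$, and gives $|u_j''|\le w/t_j$. Also $|d_0|\le w\min(x+h,\sqrt{h/x})\le wh^{1/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{pf1}

Let $n\le N$ and $f\in C_c$ with $|f|\le(1+x)^q$. In sums over $j$ we write $k=n-1-j$. By telescoping, \eqref{d3} and \eqref{Rk},
\begin{equation}\label{dec}
e_n(f)=\sum_{j=0}^{n-1}\mu_k(Qu_j-u_{j+1})=S_1+S_2+S_3+O(h^\nu),
\end{equation}
where
\[
S_1=\sum_{j=1}^{n-1}R_k\,u_j'(0),\qquad S_2=\sum_{j=0}^{n-1}p_{t_k}(d_j),\qquad S_3=\sum_{j=0}^{n-1}e_k(d_j).
\]

\paragraph{Step 1: a crude bound.}
Set $\delta=h^{1/2}+h^\nu\log(1/h)$. By Lemmas \ref{mom} and \ref{ball},
\[
\mu_k\big(w\,(1+x/h)^{-1/2}\big)\le Ch^{1/2}+C\sum_{i\ge0:\,2^ih\le2}2^{-i/2}(2^ih)^\nu\le C\delta .
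\]
So $|S_2+S_3|\le C\delta$ by \eqref{d1}. Since $|u_j'(0)|\le C/t_j$, we have $|S_1|\le Ch^\nu\log(1/h)$. Hence
\begin{equation}\label{crude}
\max_{n\le N}\|e_n\|_q\le C\delta\qquad\text{for every }q.
\end{equation}

In Steps 2--4 we assume $n\ge8$ and put $J=\lfloor n/2\rfloor$. Then $k\ge3n/8$ when $j\le J$.

\paragraph{Step 2: the term $S_1$.}
Let $|g|\le e^{-x/(8h)}$, $3n/8\le k\le k'\le n$ and $i=\lfloor n/4\rfloor$. Lemma \ref{ball} gives $\sup|Q^ig|\le C(h/t_n)^\nu$. Since $k-i\ge n/8$, \eqref{crude} and Lemma \ref{fwd} give $\|\mu_{k'-i}-\mu_{k-i}\|_0\le C(\delta+(k'-k)/n)$. Therefore
\begin{equation}\label{time}
|\mu_{k'}(g)-\mu_k(g)|\le C(h/t_n)^\nu\big(\delta+(k'-k)/n\big).
\end{equation}
We apply this to $R/(Ch)$, and use \eqref{Rk} and \eqref{dV}:
\[
|S_1|\le\frac{R_{n-1}}h|V_J'(0)|+C\Big(\frac h{t_n}\Big)^\nu\sum_{j=1}^J\frac{\delta+j/n}j+Ch^\nu\sum_{J<j<n}\frac1j\le Ct_n^{-\nu}h^\nu .
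\]

\paragraph{Step 3: the term $S_2$.}
We show that $|S_2|\le Ct_n^{-M}h^{\bar\nu}$.

(a) Let $j>J$. We use \eqref{d2}. For $k\ge1$, apply Lemma \ref{avg}(ii) to $\phi=\chi_h\,p_{t_k}\,u'(t_{j+1}-r,\cdot)$. By \eqref{du} and the last assertion of Lemma \ref{fwd},
\[
\int w\,(|\phi|+|(a\phi)'|)\le Ct_n^{-2}t_k^{-1/2}.
\]
On $[0,2h]$ we have $|b-\E b(Z_r^+)|\le Ch$. For $k=0$ we use the bound $C\sqrt h$ at $x_0$. In all cases $|p_{t_k}(d_j)|\le Ct_n^{-2}h^2t_{k+1}^{-1/2}$. These terms sum to $O(t_n^{-2}h)$.

(b) Let $j=0$, and write $p_{t_{n-1}}(d_0)=p_{t_{n-1}}(Qf-f)-(p_{t_n}-p_{t_{n-1}})(f)$. The last term is $O(h/t_n)$. In the first, $(1-\chi_h)p_{t_{n-1}}$ contributes $O(h^\nu)$. By Lemma \ref{avg}(i) with $\NN=w$, and \eqref{Phi}, $\chi_hp_{t_{n-1}}$ contributes $O(t_n^{-M}h^{\bar\nu})$.

(c) For the remaining terms set $D_j=d_1+\dots+d_j$ and sum by parts:
\begin{equation}\label{abel}
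\sum_{j=1}^Jp_{t_k}(d_j)=p_{t_{n-1-J}}(D_J)+\sum_{j=1}^{J-1}\int_{t_{k-1}}^{t_k}\partial_tp_t(D_j)\,dt .
\end{equation}
It suffices to prove $|\psi(D_j)|\le Ct_n^{-M}h^{\bar\nu}$ for $\psi\in\{p_t,\partial_tp_t\}$ and $3t_n/8\le t\le t_{n-2}$. With $V=V_j$,
\begin{equation}\label{hD}
hD_j=\big(\E\tilde V(Z_h)-V-hLV\big)-\big(P_hV-V-hLV\big).
\end{equation}
By \eqref{dV} and Lemma \ref{fwd},
\begin{equation}\label{exact}
\psi(P_hV-V-hLV)=\int_0^h(\psi P_r-\psi)(LV)\,dr=O(t_n^{-2}h^2).
\end{equation}
The first bracket of \eqref{hD} is $O(h)$ on $[0,2h]$. Its integral against $(1-\chi_h)\psi$ is therefore $O(t_n^{-M}h^{1+\nu})$. By \eqref{dV} and $\Pp(B)\le Ce^{-cx/h}$, Lemma \ref{avg}(iii) applies to $\tilde V$ with $\NN=w$. With \eqref{Phi}, it shows that the integral against $\chi_h\psi$ is $O(t_n^{-M}h^{1+\bar\nu})$. This proves the claim.

\paragraph{Step 4: the term $S_3$.}
By \eqref{d1},
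\[
|d_j|\le w\big[h^{1/2}(j+1)^{-3/2}+h(j+1)^{-1/2}\big]+C(j+1)^{-3/2}(j+1+x/h)^{-1/2}\ind_{\{x\le1\}} .
\]
By \eqref{crude}, the first part contributes at most $Ch^{1/2}\delta\le Ch^{\bar\nu}$. In the second part, the terms $j>J$ contribute at most $C/n=Ch/t_n$. For $j\le J$ we split at $x=Ah$, where $A\ge1$, and use $|e_k|([0,Ah])\le C(Ah)^\nu$. We obtain, with $C$ independent of $A$,
\[
|S_3|\le Ct_n^{-1}h^{\bar\nu}+C(Ah)^\nu+CA^{-1/2}\max_{3n/8\le k<n}\|e_k\|_0 .
\]

\paragraph{Step 5: conclusion.}
Fix $M\ge1$ at least as large as the exponents of $1/t_n$ above, and let $E_*=\max_{n\le N}t_n^M\|e_n\|_q$, which is finite. For $n<8$ we have $t_n^M\|e_n\|_q\le Ch$. For $n\ge8$ we take the supremum over $f$ in \eqref{dec}. Altogether,
\[
E_*\le CA^\nu h^{\bar\nu}+C\,3^MA^{-1/2}E_* .
\]
Choosing $A$ large, independently of $h$, gives
\begin{equation}\label{final}
\|e_n\|_q\le Ct_n^{-M}h^{\bar\nu},\qquad1\le n\le N .
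\end{equation}
The case $n=N$ is the theorem.\qed

\subsection{Proof of Theorem \ref{th2}}

\paragraph{Step 1: only $S_1$ contributes.}
We may assume $|f|\le x(1+x)^q$. Suppose first that $f\in C_c$. We return to \eqref{dec} with $n=N$, and use the last assertions of Proposition \ref{pde} and Lemma \ref{dj}.

The remainder in \eqref{dec} becomes $O(h^{1+\nu}\log(1/h))$. By \eqref{final} for $j=0$ and \eqref{crude} for $j\ge1$, we have $S_3=O(h^{\nu+1/3}+h^{1/2}\delta)$.

In $S_2$, part (a) is $O(h)$. In part (b), $Qf-f=O(h)$ on $[0,2h]$, and we can take $\NN=xw$. So this part is $O(h)$, by the second bound of \eqref{Phi}. In part (c), the first bracket of \eqref{hD} is $O(h^2\log(1/h))$ on $[0,2h]$. It does not change when $yV'(0)$ is subtracted from $\tilde V(y)$. After this subtraction we can take $\NN=xw\log(1/h)$, so part (c) is $O(h\log(1/h))$.

Write $v(s)=\nu^{-1}\frac d{ds}P_sf(0)$, which equals $u'(s,0)$. We have shown that $|v|\le C$ and
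\begin{equation}\label{red}
\Big|e_N(f)-\sum_{j=1}^{N-1}R_{N-1-j}\,v(t_j)\Big|\le C\big(h\log(1/h)+h^{\nu+1/3}\big)=o(h^\nu),
\end{equation}
uniformly in $f$. By Lemma \ref{fwd} with starting point $0$, $v(s)$ is the integral of $f$ against a signed measure with finite moments, which depends smoothly on $s>0$. Both bounds therefore extend to Borel $f$, and $v$ is continuous on $(0,T]$.

\paragraph{Step 2: the boundary layer.}
Let $h\to0$, and let $k<N$ be such that $t_k\to t\in(0,T]$. Define $\hat\mu_k(g)=h^{-\nu}\mu_k(g(\cdot/h))$, and define $\hat p_k$ from $p_{t_k}$ in the same way. By Lemma \ref{dens}, $\hat p_k\to\varrho(t)y^{\nu-1}dy$ vaguely. By \eqref{final}, $\|\hat\mu_k-\hat p_k\|_0$ is bounded. By Lemma \ref{ball}, $\hat\mu_k([0,y])\le Cy^\nu$ for $y\ge1$. Every subsequence thus has a further subsequence along which $\hat\mu_k\to\varrho(t)\pi$ vaguely on $[0,\infty)$, where $\pi\ge0$ and $\pi-y^{\nu-1}dy$ has finite total variation.

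Let $g\in C_c$. Then $\hat\mu_{k+1}(g)=\hat\mu_k(\Pi_hg)$, where $\Pi_hg(y)=\E g(|y+b(hy)+\sqrt{2y}\,G|)$. We have $\Pi_hg\to\Pi g$ locally uniformly, and $|\Pi_hg|\le Ce^{-y/8}$ by \eqref{lapZ}. Also $\hat\mu_{k+1}(g)-\hat\mu_k(g)\to0$ by \eqref{time}. Hence $\pi\Pi=\pi$.

The difference $\zeta$ of two such invariant measures is a finite invariant signed measure. Lemma \ref{ball} for the constant drift $\nu$ gives $\sup|\Pi^ng|\le Cn^{-\nu}$. So $\zeta(g)=\zeta(\Pi^ng)\to0$, and $\zeta=0$. Thus $\pi$ is unique and the whole sequence converges.

The functions $h^{-1}R(hy)$ are bounded by $Ce^{-y/8}$ and converge locally uniformly to $R_\infty(y)=2\E(y+\nu+\sqrt{2y}\,G)^-$. Therefore
\[
h^{-1-\nu}R_k\to\kappa(\nu)\varrho(t),
\]
and $\kappa(\nu)=\pi(R_\infty)$ is finite. It is positive, because $R_\infty>0$ on $(0,\infty)$ and $\pi((0,\infty))=\infty$.

\paragraph{Step 3: conclusion.}
By \eqref{red}, \eqref{Rk} and dominated convergence,
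\[
h^{-\nu}e_N(f)\to\kappa(\nu)\int_0^T\varrho(T-s)v(s)\,ds .
\]
The normalization $X\mapsto2X/\sigma^2$ multiplies $\varrho$ by $(\sigma^2/2)^\nu$, which gives the stated formula.

For $f=1-e^{-x}$, the comparison theorem shows that $P_sf$ is nondecreasing. Hence $P_{s+r}f(0)\ge P_sf(0)$, that is, $v\ge0$. Moreover $\nu\int_0^Tv=\E f(X_T^0)>0$ by Lemma \ref{ballX}. Since $\varrho>0$, the limit is positive.\qed

\begin{remark}\label{zero}
Theorem \ref{th1} fails for $x_0=0$ and $\nu=1$. Take $b\equiv1$ and $\sigma^2=2$. Then $Y_k=\oX_{t_k}/h$ has kernel $\Pi$, and $\Pp(Y_k\le y)\le Cy/(k+1)$ for $y\ge1$ by Lemma \ref{ball}. For $g(y)=\log(1+y)$, this gives $\E g(Y_N)\ge c\log N$ when $N$ is large. Taylor's formula gives $|\Pi g-g|\le C(1+y)^{-3/2}$. Hence $\sum_{k<N}\E(1+Y_k)^{-3/2}\ge c\log N$. The events $\{Y_k>A\}$ contribute at most $CA^{-1/2}\log N$ to this sum, so $\sum_{k<N}\Pp(Y_k\le A)\ge c\log N$ for some fixed $A$. As $\Pi R_\infty$ is continuous and positive on $[0,A]$,
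\[
\E\oX_T-\E X_T=h\sum_{k<N}\E R_\infty(Y_k)\ge c\,h\log(1/h).
\]
\end{remark}

\section{The case of processes with $1/2<\alpha<1$}\label{s4}

In this section $\eps=\sqrt h$, and the weight $w$ absorbs all powers of $x$ and $1/x$.

\subsection{Preliminary results}
\subsubsection{On the exact process}

\begin{lemma}\label{dens2}
For $0<t\le T$, $\psi\in\{p_t,\partial_tp_t\}$ and every $q$, we have $|\psi|+|\psi'|+|\psi''|\le Ct^{-M}(y+1/y)^{-q}$.
\end{lemma}

\begin{proof}
By Lemma \ref{fwd}, both $|\psi_j|([y,2y])$ and $F_{j+1}(y)=\psi_{j+1}([0,y])=-\psi_{j+1}((y,\infty))$ are $O(t^{-j-1}(y+1/y)^{-q})$ for every $q$. The inequality in \eqref{ode} then bounds each $\psi_j$. The equation in \eqref{ode} and its derivative bound $\psi_j'$ and $\psi_j''$.
\end{proof}

\subsubsection{On the associated Kolmogorov PDE}

We work with the larger class of test functions
\begin{equation}\label{class}
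f\in C_c,\qquad|f(x)|\le\big(1+x+(x+\eps)^{-1}\big)^q ,
\end{equation}
and define $u$, $u_j$ and $V_j$ as in Section \ref{s3}.

\begin{proposition}\label{pde2}
For $0<s\le T$, $i\ge0$ and $0\le l\le3$,
\[
|u|\le C\eps^{-q}(1+x)^q,\qquad|\partial_s^i\partial_x^lu|\le ws^{-i-l/2},\qquad|V_j|+|V_j'|+|V_j''|+|LV_j|\le w .
\]
\end{proposition}

\begin{proof}
Lemma \ref{mom} gives the first bound and $|u|\le w$. Proposition \ref{loc} gives the cases $l=0,1$. The cases $l=2,3$ follow from $au''=\partial_su-bu'$ and its derivatives. As in Proposition \ref{pde}, $|LV_j|\le w$ and $|V_j'|\le wh\sum_it_i^{-1/2}\le w$. Finally $aV_j''=LV_j-bV_j'$.
\end{proof}

\subsubsection{On the approximation process}

The next lemma plays the role of \cite[Lemmas 4.5 and 4.6]{BD}.

\begin{lemma}\label{ball2}
For every $q>0$, $\max_{k\le N}\E(\oX_{t_k}+\eps)^{-q}\le C$. Hence $\mu_k(\chi_\eps w)\le C$, and $\mu_k([0,2\eps])$ is smaller than any power of $h$.
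\end{lemma}

\begin{proof}
Let $z=x+\eps$, $g(x)=z^{-q}$ and $\xi=Z_h-x$. As in \eqref{gauss}, $\Pp(|\xi|>z/2)\le2\exp(-h^{-\alpha}/64)$ for small $h$. On the complementary event,
\[
g(|Z_h|)\le(z+\xi)^{-q}\le z^{-q}-q\xi z^{-q-1}+C\xi^2z^{-q-2}.
\]
Choose $C$ so that the right-hand side is nonnegative for all $\xi$. Since $g\le\eps^{-q}$, $b(x)\ge b(0)-Kz$ and $\E\xi^2\le Ch(z^2+z^{2\alpha})$,
\[
Qg\le(1+Ch)g+h\big[Cz^{2\alpha-2-q}-qb(0)z^{-1-q}\big]+Ch .
\]
The bracket is bounded above, because $-1<2\alpha-2<0$. We conclude by iteration.
\end{proof}

Now set $d_j=Qu_j-u_{j+1}$ for $0\le j<N$.

\begin{lemma}\label{dj2}
For $x\ge\eps$, we have $|d_j|\le w[h^{1/2}(j+1)^{-3/2}+h(j+1)^{-1/2}]$. If moreover $j\ge1$, then \eqref{d2} holds.
\end{lemma}

\begin{proof}
By \eqref{gauss}, $\Pp(B)\le2\exp(-h^{-\alpha}/64)$. In particular $\E f(|Z_r|)^2\le w$, and the case $j=0$ follows from Lemma \ref{last}.

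For $j\ge1$, apply It\^o's formula to $\chi_{\eps/4}u$, which equals $u$ on $[x/2,\infty)$. For $s\ge h$, this function, the derivatives that occur, and $u(s,|y|)$ are bounded by $Ch^{-M}(1+|y|)^M$. The event $B$ is therefore negligible. With $s=t_{j+1}-r$,
\[
d_j=\int_0^h\E\Big[\ind_{B^c}\big\{(a(x)-a(Z_r))u''(s,Z_r)+(b(x)-b(Z_r))u'(s,Z_r)\big\}\Big]dr+O(wh^3).
\]
We have $\E[\ind_{B^c}(a(x)-a(Z_r))]=O(wh)$. On $B^c$, $|u''(s,Z_r)-u''(s,x)|\le ws^{-3/2}|Z_r-x|$. So the first term has expectation $O(whs^{-3/2})$. The second is $O(w\sqrt{h/s})$, and equals $u'(s,x)(b(x)-\E b(Z_r^+))+O(wh/s)$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

Let $f$ satisfy \eqref{class}. On $[0,2\eps]$ we have $|d_j|\le C\eps^{-q}$. By Lemma \ref{ball2}, with $k=n-1-j$,
\[
e_n(f)=\sum_{j=0}^{n-1}\mu_k(\chi_\eps d_j)+O(h).
\]
Lemmas \ref{ball2} and \ref{dj2} give $|e_n(f)|\le C\sqrt h$ for all $n\le N$. Since $q$ is arbitrary in \eqref{class}, it follows that $|e_k|(\chi_\eps w)\le C\sqrt h$. Using Lemma \ref{dj2} again, we get $\sum_je_k(\chi_\eps d_j)=O(h)$.

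It remains to bound $\sum_jp_{t_k}(\chi_\eps d_j)$ for $n=N$. We split this sum as in Step 3 of Section \ref{pf1}. Let $\psi\in\{p_t,\partial_tp_t\}$ with $t\ge3T/8$, and $\phi=\chi_\eps\psi$. Lemma \ref{dens2} and $|\chi_\eps^{(i)}|\le Cx^{-i}$ give
\begin{equation}\label{Phi2}
\int w\Phi\le C,\qquad\int w\,|\psi-\phi|\le Ch^2 .
\end{equation}

(a) For $j>J$ and $k\ge1$, use \eqref{d2}, Lemma \ref{avg}(ii) for $\chi_\eps\,p_{t_k}\,u'(t_{j+1}-r,\cdot)$, and Lemma \ref{fwd}. They give $|p_{t_k}(\chi_\eps d_j)|\le Ch^2t_k^{-1/2}$. The term $k=0$ is $O(h^{3/2})$ by Lemma \ref{dj2}. These terms sum to $O(h)$.

(b) For $j=0$ and $\psi=p_{T-h}$, Lemma \ref{avg}(i) and \eqref{Phi2} give $\int\phi\,(Qf-f)=O(h)$. Also $\int\phi\,(P_hf-f)=(p_T-p_{T-h})(f)+O(h^2)=O(h)$.

(c) For $1\le j\le J$, by \eqref{abel} it suffices to show that $\int\phi\,D_j=O(h)$. Here $hD_j=QV-P_hV$ with $V=V_j$. For $x\ge\eps$, we have $QV=\E(\chi_{\eps/4}V)(Z_h)+O(wh^2)$, because $B$ is negligible. For the same reason, Lemma \ref{avg}(iii) applies to $\chi_{\eps/4}V$ with $\NN=w$. Hence $\int\phi\,(QV-V-hLV)=O(h^2)$. By \eqref{Phi2} and the computation \eqref{exact}, $\int\phi\,(P_hV-V-hLV)=O(h^2)$ as well.

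Thus $|e_N(f)|\le Ch$, and the theorem follows by taking the supremum over $f$.\qed

\appendix
\section{Proofs of Proposition \ref{loc} and Lemma \ref{fwd}}\label{appA}

We use the following classical facts on one dimensional diffusions \cite{IM,F}. The process $X$ is conservative, with scale density $1/(am)$ and speed measure $m\,dx$. The origin is an entrance boundary, unless $\alpha=1/2$ and $\nu<1$. In that case it is instantaneously reflecting, since $\Pp(X^x_t=0)=0$ by Lemma \ref{ballX}, whose proof uses only It\^o's formula.

Consequently, $P_t$ acts on $L^2(m)$ as the self-adjoint semigroup of the Dirichlet form $\int ag'^2\,dm$. The domain of this form consists of all $g\in L^2(m)$ that are locally absolutely continuous on $(0,\infty)$ and have finite energy. On the domain of the generator, the generator equals $L$ and $(amg')(0+)=0$. By the spectral theorem, $t\mapsto P_tf$ is smooth from $(0,\infty)$ into the domain of every power of the generator. Finally, $P_tf(x)$ is jointly continuous for $f\in C_c$.

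\begin{proof}[Proof of Proposition \ref{loc}]
Set $\tau=t/(2(1+x))$ if $\alpha=1/2$, and $\tau=t/(4(1+T)(x+1/x)^2)$ if $\alpha>1/2$. We distinguish two situations.
\begin{itemize}
\item \emph{Boundary:} $\alpha=1/2$ and $x<4\tau$. Take $\ell=8\tau$ and $I=[0,\ell]$.
\item \emph{Interior:} all other cases. Take $\ell=\sqrt{\tau a(x)}$ and $I=[x-\ell,x+\ell]$. Then $\ell\le\min(x/2,\sqrt t)$ and $\int_I|b|/a\le C$.
\end{itemize}
In both, $t/\tau\le w$ and $\sqrt{t(t+x)}/\ell\le w$. Rescale time by $\tau$ and space by $\ell$, and multiply $m$ by a suitable constant. In the interior situation, $a$ and $m$ are then bounded above and below on $I$. In the boundary situation, $I=[0,1]$, $a(y)=y/8$, and $m$ is comparable to $y^{\nu-1}$. All constants are uniform in $t$ and $x$. Assuming $|u-\gamma|\le1$ on the cylinder $[t-1,t+1]\times I$, we must bound $g_j=\partial_t^j(u-\gamma)(t,\cdot)$ and $g_j'$ at $x$.

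Let $v=\partial_t^j(u-\gamma)$, and let $\zeta$ be a smooth cutoff in the cylinder. In the boundary situation $\zeta$ need not vanish at $y=0$. Testing $\partial_tv=Lv$ against $\zeta^2v$ and $\zeta^2\partial_tv$ gives the Caccioppoli inequalities
\[
\iint\zeta^2av'^2\le C\iint\big(|\zeta\partial_t\zeta|+a\zeta'^2\big)v^2,\qquad
\iint\zeta^2(\partial_tv)^2\le C\iint\big(|\zeta\partial_t\zeta|+a\zeta'^2\big)av'^2,
\]
for the measure $dm\,dt$. Iterating them on nested cylinders bounds all time derivatives of $u-\gamma$ in $L^2(dm\,dt)$. By the Sobolev inequality in time, every $g_j$ is bounded in $L^2(I',m)$, where $I'$ is the middle half of $I$, or $[0,1/2]$ in the boundary situation. Moreover $(amg_j')'=mg_{j+1}$.

In the interior situation, this equation bounds $g_j$ and $g_j'$ uniformly on $I'$. In the boundary situation it bounds them on $[1/4,1/2]$, and integrating it from $0$ gives \eqref{flux}. The Cauchy--Schwarz inequality in \eqref{flux} gives $|g_j'|\le Cy^{-\nu/2}$, and so $|g_j|\le Cy^{-\nu/2}$, for every $j$.

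Suppose that $|g_j|\le C_jy^{-\beta}$ for every $j$, where $0\le\beta<\nu$. Then \eqref{flux} gives $|g_j'|\le Cy^{-\beta}$, and hence $|g_j|\le Cy^{-(\beta-1/2)^+}$. After finitely many rounds, all $g_j$ and $g_j'$ are bounded. In particular $g_{j+1}$ is continuous at $0$, and \eqref{flux} gives $g_j'(0+)=g_{j+1}(0)/\nu$.

The same argument embeds the domain of a high power of the generator continuously in $C^1(I')$. This justifies taking the time derivatives pointwise.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fwd}]
For $g\in C_c$ with $|g|\le w$, Proposition \ref{loc} gives $|\partial_t^jP_tg(x_0)|\le C_jt^{-j}$. Taking the supremum over $g$ in Taylor's formula proves the first assertion.

Let $\phi\in C_c^\infty(0,\infty)$ and $g(y)=-\int_y^\infty\phi$. By It\^o's formula $\psi_{j+1}(g)=\psi_j(Lg)$, that is,
\[
-\int\phi\,F_{j+1}=\psi_j(a\phi'+b\phi).
\]
This is the equation in \eqref{ode}, in the sense of distributions. It shows successively that every $a\psi_j$ is locally of bounded variation, locally Lipschitz, and in $W^{2,\infty}_{\rm loc}$. The inequality in \eqref{ode} follows by comparing $a\psi_j$ with its mean over $[y,2y]$.

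If $|\phi|\le w$, then $|P_sg(y)-g(x_0)|\le\E[w(X^y_s)|X_s^y-x_0|]\le C\sqrt t$ on the set of Proposition \ref{loc} attached to $(t,x_0)$. Taking $\gamma=g(x_0)$ there, we get $|\int\phi F_1|=|\partial_tP_tg(x_0)|\le Ct^{-1/2}$. Hence $\int w|F_1|\le Ct^{-1/2}$, and \eqref{ode} gives the last assertion.
\end{proof}

\section{Proofs of Lemmas \ref{last} and \ref{avg}}\label{appB}

We write $Z_r=x+b(x)r+\sqrt{2a(x)r}\,G$. For all $\alpha$, we have $1/a\le w/x$ and $|a^{(i)}|\le wx^{1-i}$ for $0\le i\le3$.

\begin{proof}[Proof of Lemma \ref{last}]
Let $v(s,y)=\chi_{x/4}(y)u(s,y)$, extended by $0$ to $y<0$. Then $v(h,x)=P_hf(x)$. By the Cauchy--Schwarz and Chebyshev inequalities,
\[
|Qf(x)-\E v(0,Z_h)|\le w\,\Pp(B)^{1/2}\le w\sqrt{h/x}.
\]
With $\eta=2a\chi_{x/4}'u'+uL\chi_{x/4}$ and $s=h-r$, It\^o's formula gives
\[
\E v(0,Z_h)-v(h,x)=\int_0^h\E\big[(a(x)-a(Z_r))v''+(b(x)-b(Z_r))v'+\eta\big](s,Z_r)\,dr .
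\]
Since $s\le h\le x$, we have $|v'|+|\eta|\le w(x)(1+|y|)^M(sx)^{-1/2}$. A Gaussian integration by parts gives
\[
\E[(a(x)-a(Z_r))v'']=\E\Big[v'\Big(a'(Z_r)+\frac{(a(x)-a(Z_r))G}{\sqrt{2a(x)r}}\Big)\Big],
\]
and $|Z_r-x|/\sqrt{2a(x)r}\le|G|+w$. The integrand is therefore at most $w\,(sx)^{-1/2}$, and its integral is at most $w\sqrt{h/x}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{avg}]
Let $g$ be a Borel function of polynomial growth with $\E g(Z_r)^2\le\NN_g^2$, where $0<r\le h$. Define
\[
H_j(x)=\partial_z^j\,\E g(Z_r^x+z)\big|_{z=0},\qquad I_j(\phi)=\int\phi H_j .
\]
Differentiating the Gaussian density gives
\begin{equation}\label{H}
|H_j|\le w\,(xr)^{-j/2}\NN_g,\qquad\partial_rH_j=bH_{j+1}+aH_{j+2},\qquad H_j'=(1+rb')H_{j+1}+ra'H_{j+2}.
\end{equation}
Hence, for $j\ge1$ and locally Lipschitz $\phi$ with the stated support and decay,
\begin{equation}\label{ibp}
I_j(\phi)=-I_{j-1}(\phi')-rI_j(b'\phi)-rI_{j+1}(a'\phi).
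\end{equation}
Put $\theta=\sqrt{h/x}\le1$, $[\phi]_1=|\phi|+x|\phi'|$ and $[\phi]_2=[\phi]_1+x^2|\phi''|$. Bounding the right-hand side of \eqref{ibp} by \eqref{H}, we gain a factor $\theta$:
\begin{equation}\label{gain}
|I_j(\phi)|\le\int w\,\theta\,(xr)^{-j/2}[\phi]_1\NN_g .
\end{equation}
Take $j=1$ in \eqref{ibp}, and bound the last two terms by \eqref{H} and \eqref{gain} respectively. This gives
\begin{equation}\label{I1}
|I_1(\phi)+I_0(\phi')|\le\int w\,\theta x^{-1}[\phi]_1\NN_g .
\end{equation}
Using \eqref{ibp} twice,
\[
I_2(\phi)+I_1(\phi')=-rI_2(b'\phi)+r^2I_3(a'b'\phi)+rI_2((a'\phi)')+r^2I_4(a'^2\phi).
\]
Bound the first two terms on the right by \eqref{H} and the last two by \eqref{gain}. With \eqref{I1} applied to $\phi'$, we get
\begin{equation}\label{I2}
|I_2(\phi)-I_0(\phi'')|\le\int w\,\big(x^{-1}|\phi|+\theta x^{-2}[\phi]_2\big)\NN_g .
\end{equation}
Note that $\theta x^{-1}[\phi]_2\le\Phi$, and that $b'$ has never been differentiated.

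(i) Take $g=f(|\cdot|)$. Then $\int\phi\,(Qf-f)=\int_0^h(I_1(b\phi)+I_2(a\phi))\,dr$. By \eqref{I1} and \eqref{I2}, the integrand is $I_0((a\phi)''-(b\phi)')+O(\int w\NN\Phi)$. Finally $|(a\phi)''-(b\phi)'|\le w\Phi$, where we use $a''=0$ if $\alpha=1/2$.

(ii) Take for $g$ the derivative of $y\mapsto b(y^+)$, and $\NN_g=K$. The $r$-derivative of $\int\phi\,\E b(Z_r^+)$ is $I_0(b\phi)+I_1(a\phi)$, and \eqref{I1} gives the result.

(iii) Let $\Theta(r)=\int\phi\,\E V(Z_r)$. Then $\Theta'(0+)=\int\phi\,LV$, so it suffices to prove $|\Theta''|\le\int w\NN\Phi$. Take $g=V''$ and $\NN_g=\NN/x$. By \eqref{H}, \eqref{I1} and \eqref{I2},
\[
\Theta''=I_0(b^2\phi)+2I_1(ab\phi)+I_2(a^2\phi)=I_0\big(b^2\phi-2(ab\phi)'+(a^2\phi)''\big)+O\Big(\int w\NN\Phi\Big).
\]
If $\alpha>1/2$, the argument of $I_0$ is $O(xw\Phi)$, which is enough. If $\alpha=1/2$, it equals $(\nu^2-2\nu+2)\phi+O(xw\Phi)$. Now $I_0(\phi)$ for $g=V''$ coincides with $I_1(\phi)$ for $g=V'$, which is $O(\int w\NN\Phi)$ by \eqref{I1}.
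\end{proof}

\end{document}
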